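\documentclass[prd,amsmath,amssymb,12pt]{revtex4}
\begin{document}

\title{Sharp Bounds on the Forward-Backward Asymmetry of Top Quark Production in Warped Models with an Extended Strong Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The forward-backward asymmetry of top quark pairs probes chiral color interactions in a warped extra dimension. In the $SU(3)_D\times SU(3)_S$ model we sum the complete Kaluza-Klein gluon and axigluon towers at finite energy, for an arbitrary warp factor, and derive sharp Born-level bounds. For ultraviolet-localized light quarks we find the largest possible asymmetry below a critical coupling ratio $\tan\phi=g^D/g^S$. We also find the exact ratios at which a positive asymmetry first appears for vector-like profiles and for purely ultraviolet breaking. These quantities depend only on the Kaluza-Klein masses, and the upper bound covers the minimal warped model as well. At dimension six we give the sharp bound for arbitrary quark profiles, brane masses and flavor mixing. In the Randall-Sundrum metric, the previously proposed solution with $\tan\phi\ge20$ needs an axigluon at least seventy times wider than its mass. If the width is below the mass, that model gives no positive Born asymmetry at any Tevatron energy.
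\end{abstract}

\maketitle

\section{INTRODUCTION}

The large mass of the top quark makes it a natural probe of new strong interactions, and its forward-backward asymmetry tests their chirality. Early Tevatron measurements of about $20\%$ lay well above the Standard Model (SM) prediction of the time. The final combination \cite{Tev} and the next-to-next-to-leading-order prediction \cite{CFM} are
\begin{equation}
A_{FB}^{\rm exp}=0.128\pm0.025,\qquad A_{FB}^{\rm SM}=0.095\pm0.007 .
\end{equation}
The question today is which shifts a given model can produce at all.

Massive color octets contribute at tree level. A heavy flavor-universal axigluon interferes with the negative sign \cite{AKR}. The sign can be reversed by giving the generations different charges, in four dimensions \cite{FSW,CSY} or in five \cite{DDGP}. Data bound the effect of a single resonance \cite{HW}. A second branch of solutions, with a new amplitude near $-2$ times the QCD one, is also known \cite{AP}.

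In the Randall-Sundrum (RS) model \cite{RS}, the first Kaluza-Klein (KK) gluon gives a shift of several percent if a light quark is moved toward the infrared (IR) brane \cite{DMRS}. For light quarks near the ultraviolet (UV) brane, Bauer {\it et al.} found a very small effect in a dimension-six analysis with anarchic flavor \cite{BGHPW}. Bauer, Malm and Neubert enlarged the bulk color group to $SU(3)_D\times SU(3)_S$ in order to protect $\epsilon_K$, and summed its towers at zero momentum \cite{BMN}. Li, L\"u and Gao kept the first axigluon of this model and gave equal profiles to the two chiralities. They reported a large positive asymmetry for $\tan\phi\ge20$ and a mass of $5$--$6$ TeV \cite{LLG}. The asymmetry in warped models is also discussed in Bauer's thesis \cite{Thesis}. We have not compared with it in detail, and claim no priority for the negative sign of the flavor-diagonal dimension-six interference.

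In this paper we maximize the asymmetry analytically over the quark profiles. We keep all KK modes and the terms quadratic in the new amplitude, and we leave the metric arbitrary. To our knowledge the three resulting bounds are new, and each is attained. Section II presents the model and its propagators. The bounds are derived in section III and evaluated for the RS metric in section IV. Section V is a summary.

\section{THE MODEL}

We take $ds^2=e^{-2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2$ with $0\le y\le\pi R$ and any continuous $A$. The UV brane is at $y=0$. Quark doublets are triplets of $SU(3)_D$ and singlets are triplets of $SU(3)_S$. The gluon couples to both with strength $g_s$. The axigluon couples with strength $g_s\kappa_i$, where \cite{BMN}
\begin{equation}
\kappa_L=-\tan\phi,\qquad \kappa_R=\cot\phi,\qquad \kappa^2\equiv\max(\kappa_L^2,\kappa_R^2)\ge1 .
\end{equation}

We allow non-negative brane kinetic terms common to both groups. Let $\mathcal V$ be $\pi R$ plus their coefficients, and define the probability measure $d\mu=(dy+\text{brane terms})/\mathcal V$. In the coordinate $z=\mathcal V\int_0^ye^{2A}dy'\in[0,\ell]$ the KK profiles obey
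\begin{equation}
-\chi''+\chi\,\nu=m^2\chi\,\mu,\qquad \chi'(0^-)=\chi'(\ell^+)=0,\qquad \int\chi^2d\mu=1 .
\end{equation}
For the gluon $\nu=0$. For the axigluon the measure $\nu\ge0$ describes symmetry breaking on the branes or in the bulk. An infinite point mass in $\nu$ is a Dirichlet condition.

Each chiral quark zero mode $f$ defines a probability measure $\rho_f$, its squared profile. Point masses $\delta_0$ and $\delta_\ell$ on the branes are included as limits. We write $\chi_f=\int\chi\,d\rho_f$ for a function and $G(q,t)=\iint G\,d\rho_q\,d\rho_t$ for a kernel. Two conditions will be used.
\begin{itemize}
\item[(U)] The axigluon vanishes on the UV brane. Further breaking is arbitrary.
\item[(L)] Each light-quark chirality has $\rho_q=w\delta_0+f\mu$, with $w\ge0$ and $f\ge0$ non-increasing.
\end{itemize}
In the RS metric, (U) is what raises the first axigluon mass to $2.4M_{KK}$, the value used in Ref.~\cite{LLG}. Breaking on the IR brane alone leaves a state below about $0.24M_{KK}$ \cite{BMN}. An RS profile is $f\propto e^{(1-2c)ky}$, so (L) means $c_q\ge1/2$. The top profiles are unrestricted.

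Let $s$ be the squared partonic energy. The propagator of a tower is
\begin{equation}
G(z,z')=\sum_n\frac{\chi_n(z)\chi_n(z')}{m_{(n)}^2-s}.
\end{equation}
We call it $G_g$ for the gluon, including the zero mode, and $G_A$ for the axigluon. We call it $G_0$ for an axigluon whose only breaking is (U). The masses in $G_0$ are $m_n$, and the nonzero masses in $G_g$ are $M_n$. Throughout, $0<s<m_1^2$.

At $s=0$ one has $G_0=z_<\equiv\min(z,z')$. Under (U), $G_A$ at $s=0$ is a product of two non-negative solutions of $\chi''=\chi\nu$, and $G_0-G_A=\int G_0G_A\,d\nu\ge0$. The expansion in $s$ consists of iterated $\mu$-convolutions of these kernels. Comparing term by term gives
\begin{equation}
0\le G_A(z,z')\le G_0(z,z')\qquad(s<m_1^2).
\label{pos}
\end{equation}

Following the usual holographic decomposition \cite{BPR}, introduce
\begin{equation}
\psi(z)=1+s\int G_0(z,z')\,d\mu(z'),\qquad Z=\int\psi\,d\mu,\qquad \Psi=\psi(\ell),\qquad\Delta=\Psi-1 .
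\label{psi}
\end{equation}
Then $\psi(0)=1$, $\psi\ge1$ and $\psi'(z)=s\int_{(z,\ell]}\psi\,d\mu\ge0$. With $h(z)=\int_0^zdz'/\psi^2$, the function $\psi h$ is the solution that vanishes at $z=0$. The function $u=\psi(1-sZh)$ is the solution with $u(0)=1$ and $u'(0^-)=0$. The Wronskian formula therefore gives
\begin{align}
G_0(z,z')&=\psi(z)\psi(z')h(z_<),\label{G0}\\
v(z,z')\equiv-sG_g(z,z')&=\frac{u(z_<)\psi(z_>)}{Z}=\frac{\psi(z)\psi(z')}{Z}-sG_0(z,z').\label{v}
\end{align}
Setting $z=\ell$ in Eq.~(\ref{psi}) yields
\begin{equation}
s\int\psi h\,d\mu=\Delta/\Psi .
\label{sum}
\end{equation}

The numbers $\Psi$ and $Z$ are fixed by the spectrum. Indeed, $1/\Psi$ and $Z/\Psi$ are the value and $s^{-1}$ times the slope at $z=0^-$ of the solution normalized to one on the IR brane. These are the characteristic functions of a string. They are entire in $s$ of order at most $1/2$ and have simple zeros at the eigenvalues \cite{KK}. Both equal one at $s=0$, so
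\begin{equation}
\frac1\Psi=\prod_n\Big(1-\frac{s}{m_n^2}\Big),\qquad \frac Z\Psi=\prod_n\Big(1-\frac{s}{M_n^2}\Big).
\label{prod}
\end{equation}

Condition (L) has two consequences that we need. Both use Chebyshev's inequality: a non-increasing and a non-decreasing function have non-positive covariance under any probability measure.

First, apply it to $f$ and $\psi$ under $\mu$, and to $f$ and $h$ under $\psi\mu/Z$. With $h(z_<)\le h(z)$ and Eq.~(\ref{sum}), we obtain for every top profile
\begin{equation}
\psi_q\le Z,\qquad sG_0(q,t)\le\psi_t\,s\!\int\psi h\,d\rho_q\le\frac\Delta\Psi\,\frac{\psi_q\psi_t}{Z}.
\label{cheb}
\end{equation}
Equation (\ref{v}) then gives $v(q,t)\ge\psi_q\psi_t/(Z\Psi)>0$. Together with Eq.~(\ref{pos}), this means
\begin{equation}
0\le X(q,t)\equiv sG_A(q,t)\le\Delta\,v(q,t).
\label{key}
\end{equation}

Second, define $V_q(z)=Z\int v(z',z)\,d\rho_q(z')$. We claim that
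\begin{equation}
0\le V_q'\le\psi',\qquad 1\le V_q\le\Psi .
\label{lip}
\end{equation}
Let $U(z)=\int_{[0,z]}u\,d\mu$, so that $u'=-sU$. Since $1-sZh$ decreases, $u$ changes sign at most once, from positive to negative. By Eq.~(\ref{sum}), $U(\ell)=Z/\Psi>0$. Hence $U\ge0$ everywhere, $u'\le0$ and $u\le1$. From Eq.~(\ref{v}),
\begin{equation}
V_q'(z)=\psi'(z)\int_{[0,z]}u\,d\rho_q-sU(z)\int_{(z,\ell]}\psi\,d\rho_q\le\psi'(z).
\end{equation}
On $[0,z]$ the function $f$ equals $f(z)$ plus a positive superposition of indicators of initial intervals. Because $U\ge0$, the first integral is at least $f(z)U(z)$. The second is at most $f(z)\psi'(z)/s$. Thus $V_q'\ge0$. Finally, $V_q(0)=\psi_q\ge1$ and $V_q(\ell)=\Psi u_q\le\Psi$, which completes the proof of Eq.~(\ref{lip}).

\section{CROSS SECTION AND FORWARD-BACKWARD ASYMMETRY}

We consider Born-level exchange of the color-octet vectors between quark zero modes, with massless light quarks. Flavor-changing couplings are set to zero until Result 3. For light-quark chirality $i$ and top chirality $j$, the amplitude relative to QCD is
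\begin{equation}
a_{ij}=v(q_i,t_j)-\kappa_i\kappa_jX(q_i,t_j)\equiv v_{ij}-\kappa_i\kappa_jX_{ij}.
\label{amp}
\end{equation}
The standard cross section \cite{Cao} can be written as
\begin{equation}
\frac{d\hat\sigma}{d\cos\theta}=\frac{\pi\beta\alpha_s^2}{36s}\Big[(1+\beta^2\cos^2\theta)\sum_{ij}a_{ij}^2+2(1-\beta^2)\sum_ia_{iL}a_{iR}+2N\beta\cos\theta\Big],
\end{equation}
where $\beta^2=1-4m_t^2/s$ and
\begin{equation}
N=a_{LL}^2+a_{RR}^2-a_{LR}^2-a_{RL}^2 .
\end{equation}
The forward minus backward cross section, divided by the QCD Born cross section for $q\bar q\to t\bar t$, is
\begin{equation}
\frac{\hat\sigma_a}{\hat\sigma_{SM}}=\frac{3\beta}{8(3-\beta^2)}\,N .
\label{asym}
\end{equation}
It is therefore enough to bound $N$.

\medskip\noindent{\bf Result 1 (the largest asymmetry).} {\it Assume (U), (L) and $\kappa^2\Delta\le2$. For every warp factor, further breaking and pair of top profiles,}
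\begin{equation}
N\le N_*\equiv\frac{\Psi^2-1}{Z^2}=\frac{1-\prod_n(1-s/m_n^2)^2}{\prod_n(1-s/M_n^2)^2}.
\label{R1}
\end{equation}
{\it The bound is attained for each geometry and each such $\phi$. It also holds, and is attained, in the minimal model without axigluons when $\Delta\le2$.}
\medskip

Since $\kappa_L\kappa_R=-1$, Eq.~(\ref{key}) gives $a_{LR}\ge v_{LR}>0$, $a_{RL}\ge v_{RL}>0$ and $|a_{ii}|\le v_{ii}$. The axigluons thus never raise $N$. With $V_{ij}=Zv_{ij}$,
\begin{equation}
Z^2N\le(V_{LL}^2-V_{LR}^2)+(V_{RR}^2-V_{RL}^2).
\label{br}
\end{equation}
Let $D(z)=\rho_{t_R}([0,z])-\rho_{t_L}([0,z])$. Integration by parts gives
\begin{equation}
V_{LL}-V_{LR}=\int V_{q_L}'D\,dz,\qquad V_{RR}-V_{RL}=-\int V_{q_R}'D\,dz .
\end{equation}
Define $p_\pm=\sup\max(\pm D,0)$ and $\Delta_\pm=\int_{\pm D>0}\psi'dz$. By Eq.~(\ref{lip}), the two differences are at most $\alpha_+=p_+\Delta_+$ and $\alpha_-=p_-\Delta_-$.

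Clearly $\Delta_++\Delta_-\le\Delta$. Also $p_++p_-\le1$, because $|D|\le1$ and any increment of $D$ is a difference of two probabilities. The Cauchy-Schwarz inequality gives $\sqrt{\alpha_+}+\sqrt{\alpha_-}\le\sqrt\Delta$. With $g=\sqrt{\alpha_+\alpha_-}$, this implies $\alpha_++\alpha_-\le\Delta-2g$ and $g\le\Delta/4\le1/2$.

The function $F(\alpha)=\alpha(2\Psi-\alpha)$ has slope at least 2 on $[0,\Delta]$. Since $1\le V_{ij}\le\Psi$, the brackets in Eq.~(\ref{br}) are at most $F(\alpha_+)$ and $F(\alpha_-)$. Therefore
\begin{equation}
Z^2N\le F(\alpha_++\alpha_-)+2g^2\le F(\Delta)-4g+2g^2\le F(\Delta)=\Psi^2-1 .
\end{equation}
Equation (\ref{prod}) gives the spectral form.

For equality take $\rho_{q_L}=\mu$, $\rho_{q_R}=\rho_{t_L}=\delta_0$ and $\rho_{t_R}=\delta_\ell$, with Dirichlet conditions for the axigluon on both branes. All $X_{ij}$ vanish. By orthogonality to the zero mode, $v_{LL}=v_{LR}=1$, while $v_{RR}=\Psi/Z$ and $v_{RL}=1/Z$. Hence $N=N_*$. The minimal model is the case $X_{ij}=0$ of the same argument.

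In the two cases studied in Refs.~\cite{LLG,BMN}, more is true: a positive asymmetry is impossible below an exact threshold.

\medskip\noindent{\bf Result 2 (the thresholds).} {\it Assume (U) and (L).

(a) Let the two chiralities of each quark have the same profile. Then $N\le0$ for all such profiles and all further breaking if and only if}
\begin{equation}
(\tan\phi-\cot\phi)^2\le2/\Delta .
\label{R2a}
\end{equation}

{\it (b) Let the four profiles be independent, let (U) be the only breaking, and let $\Delta\le1$. Then $N\le0$ for all profiles if and only if}
\begin{equation}
\kappa^2\le\big(1+\sqrt{1+N_*}\,\big)/\Delta .
\label{R2b}
\end{equation}

In case (a), $v_{ij}=v$ and $X_{ij}=X$, so Eq.~(\ref{amp}) gives
\begin{equation}
N=(\tan\phi+\cot\phi)^2\,X\,\big[(\tan\phi-\cot\phi)^2X-2v\big].
\label{vec}
\end{equation}
Sufficiency follows from Eq.~(\ref{key}). For necessity take $\rho_q=\mu$, $\rho_t=\delta_\ell$ and $G_A=G_0$, for which $v=1$ and $X=\Delta$.

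In case (b), $X=sG_0$ and Eq.~(\ref{v}) give
\begin{equation}
Za_{ij}=\psi_{q_i}\psi_{t_j}\quad(i\ne j),\qquad Za_{ii}=\psi_{q_i}\psi_{t_i}-(1+\kappa_i^2)ZX_{ii}.
\end{equation}
We use $PQ\ge P+Q-1$ for $P,Q\ge1$ on the two mixed terms and regroup:
\begin{equation}
Z^2N\le\sum_{i=L,R}\big[(Za_{ii})^2-B_i\big],\qquad B_i=\psi_{q_i}^2+\psi_{t_i}^2-1 .
\end{equation}
It remains to show $|Za_{ii}|\le\sqrt{B_i}$. We drop the index $i$ on the profiles.

For the upper bound, let $z\le z'$. Equations (\ref{psi}) and (\ref{G0}) give $\psi(z)-1\le sZ\psi(z)h(z)$. Also $\psi(z')-1\le(\Delta/\Psi)\psi(z')\le\psi(z')/2$. Multiply these inequalities and average over the profiles. With $e_f=\psi_f-1\in[0,1]$ the result is $ZX\ge2e_qe_t$. Hence
\begin{equation}
Za_{ii}\le1+e_q+e_t-e_qe_t\le\sqrt{(1+e_q+e_t)^2-2e_qe_t}=\sqrt{B_i},
\end{equation}
where the second step uses $e_qe_t\le2(e_q+e_t)$.

For the lower bound, Eq.~(\ref{cheb}) gives $Za_{ii}\ge(1-\kappa_i^2\Delta)\psi_q\psi_t/\Psi$. The ratio $\psi_q\psi_t/\sqrt{B_i}$ is non-decreasing in $\psi_q\in[1,Z]$ and in $\psi_t\in[1,\Psi]$. If $a_{ii}<0$, it follows that
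\begin{equation}
\frac{|Za_{ii}|}{\sqrt{B_i}}\le\frac{(\kappa^2\Delta-1)Z}{\sqrt{Z^2+\Psi^2-1}}=\frac{\kappa^2\Delta-1}{\sqrt{1+N_*}} .
\end{equation}
This is at most one under Eq.~(\ref{R2b}).

For necessity, give the more strongly coupled chirality the profiles $\rho_q=\mu$ and $\rho_t=\delta_\ell$. Put both quarks of the other chirality on the UV brane. Then $N=(\kappa^2\Delta-1)^2-1-N_*$, which is positive when Eq.~(\ref{R2b}) fails.

One might try to escape these bounds with IR-localized light quarks, as in Ref.~\cite{DMRS}, or with flavor-changing $t$-channel exchange. We treat both at dimension six, where $N=2sC+O(s^2)$. We drop (U) and (L) and take $\nu=\delta_0/b_0+\delta_\ell/b_1$. Here $b_0,b_1\in[0,\infty]$ are not both infinite, and infinite values are read as limits.

\medskip\noindent{\bf Result 3 (arbitrary profiles and flavor mixing).} {\it For every warp factor, the maximum of $C$ over all quark profiles and flavor rotations is}
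\begin{equation}
C_{\max}=\frac1T\left(\ell^2-\frac{b_0b_1}{\sin^2\phi\cos^2\phi}\right),\qquad T=b_0+\ell+b_1 .
\label{R3}
\end{equation}

At $s=0$ the axigluon propagator is
\begin{equation}
G_A=\frac{(b_0+z_<)(b_1+\ell-z_>)}{T}=b_0+z_<-\frac{(b_0+z)(b_0+z')}{T}\ge\frac{b_0b_1}{T}.
\end{equation}
By Eq.~(\ref{v}), the massive gluon tower gives $z_<$ plus terms that depend on only one of $z$ and $z'$. Such terms cancel in $C$, and they do not couple two flavor-changing currents. The gluon tower can thus be replaced by $G_A+zz'/T$.

In the mass basis, each chirality has a flavor matrix of densities $\rho_{mn}=\sum_kW_{km}^*W_{kn}\rho_k$ with $W$ unitary. This matrix is positive semidefinite at every $z$ and integrates to the identity. A Fierz transformation turns a same-chirality $t$-channel operator into $-1/3$ of the $s$-channel octet operator, plus a color singlet. Neither the singlet nor the mixed-chirality $t$-channel operators interfere with QCD (compare Ref.~\cite{AP}). For chirality $i$ define
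\begin{equation}
J_i=\iint G_A\,d\rho_{qq}\,d\rho_{tt},\qquad K_i=\iint G_A\,d\rho_{qt}\,d\rho_{tq},\qquad \xi^i_{mn}=\int\frac z\ell\,d\rho_{mn},
\end{equation}
and let $d_f=\xi^L_{ff}-\xi^R_{ff}$. Adding the four chirality combinations gives
\begin{equation}
-C=\sum_i(1+\kappa_i^2)\Big(J_i-\frac{K_i}3\Big)+\frac{\ell^2}T\Big[d_qd_t-\frac13\sum_i|\xi^i_{qt}|^2\Big].
\label{C}
\end{equation}

For the first term, subtract $b_0b_1/T$ from $G_A$. This leaves $K_i$ unchanged, and the remaining kernel is symmetric and non-negative. From $|\rho_{qt}|^2\le\rho_{qq}\rho_{tt}$ we have
\begin{equation}
|\rho_{qt}(z)\rho_{tq}(z')|\le\tfrac12\big[\rho_{qq}(z)\rho_{tt}(z')+\rho_{tt}(z)\rho_{qq}(z')\big].
\end{equation}
Thus $K_i\le J_i-b_0b_1/T$, as for the exchange and Coulomb integrals of quantum chemistry \cite{Roothaan}. Since also $J_i\ge b_0b_1/T$, we get $J_i-K_i/3\ge b_0b_1/T$.

For the second term, the matrices $\xi^i$ and $1-\xi^i$ are positive semidefinite. Taking the geometric mean of the two determinant conditions gives
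\begin{equation}
|\xi^i_{qt}|^2\le\tfrac12\sum_{f=q,t}\xi^i_{ff}(1-\xi^i_{ff}).
\end{equation}
Moreover, $\sum_i\xi^i_{ff}(1-\xi^i_{ff})\le(1-d_f^2)/2$. Hence $\sum_i|\xi^i_{qt}|^2\le(1-|d_qd_t|)/2$, and the square bracket in Eq.~(\ref{C}) is at least $-1$.

With $\sum_i(1+\kappa_i^2)=1/(\sin^2\phi\cos^2\phi)$ we obtain $C\le C_{\max}$. Equality holds without flavor mixing when $q_L$ and $t_R$ are on the UV brane and $q_R$ and $t_L$ are on the IR brane.

A positive interference is therefore possible if and only if $b_0b_1<\ell^2\sin^2\phi\cos^2\phi$. In particular, the extended color group must be broken on both branes. Under (U), $C_{\max}=\eta\ell$ with $\eta=\ell/T$. The same $\eta$ multiplies the mixed-chirality kernel $zz'/T$ that survives in $\epsilon_K$; in the notation of Ref.~\cite{BMN}, $\eta=r_1/(2+r_1)$. The cancellation that protects $\epsilon_K$ thus also removes the only source of a positive interference.

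\section{NUMERICAL RESULTS}

All numbers below are direct evaluations of closed formulas. We take $A=ky$ without brane kinetic terms, $L=k\pi R=37$ and $M_{KK}=ke^{-L}$. We drop corrections suppressed by powers of $e^{-L}$. With $\zeta=e^{ky-L}$ and $x=\sqrt s/M_{KK}$, one has $\psi\propto\zeta[Y_0(x)J_1(x\zeta)-J_0(x)Y_1(x\zeta)]$. It follows that $m_1=jM_{KK}$, with $j=2.405$ the first zero of $J_0$, and
\begin{equation}
\Psi=\frac1{J_0(x)},\qquad N_*\le\frac1{J_0(x)^2}-1=\frac{x^2}2+\frac{5x^4}{32}+\dots
\label{RSN}
\end{equation}
Here we used $Z\ge1$. Table~\ref{tab} lists the resulting limits.

\begin{table}[tb]
\caption{Limits for $M_{KK}=2.4$ TeV and $m_t=173$ GeV. When $\max(\tan\phi,\cot\phi)$ is below the third column, the last column bounds $\hat\sigma_a/\hat\sigma_{SM}$. In the two cases of Result 2 the bound is then zero.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
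$\sqrt s$ (GeV)&$\Delta$&$\sqrt{2/\Delta}$&upper bound\\ \hline
450&0.0088&15.0&$0.17\%$\\
700&0.0216&9.6&$0.64\%$\\
1000&0.0449&6.6&$1.53\%$\\
1960&0.190&3.2&$7.6\%$
\end{tabular}
\end{ruledtabular}
\end{table}

These limits need no particular set of parton distributions. In $p\bar p$ collisions, $\hat\sigma_a$ is weighted by $q(x_1)q(x_2)-\bar q(x_1)\bar q(x_2)$. For $q\ge\bar q$ this weight lies between zero and the symmetric luminosity. Both $\Delta$ and the tabulated bound increase with $s$. Each row therefore holds for any invariant-mass bin below that energy, relative to the QCD Born $q\bar q$ rate in the bin.

Next we locate the solution of Ref.~\cite{LLG}, where the IR condition is Neumann. Put $\gamma_f=1/2-c_f$. At $s=0$, averaging $z_<=L\zeta_<^2/(2M_{KK}^2)$ over the profiles gives
\begin{equation}
G_0(q,t)=\frac{L}{2M_{KK}^2}\,\frac{\gamma_q}{1-e^{-2L\gamma_q}}\left[\frac1{1+\gamma_q}-\frac1{(1+\gamma_t)(1+\gamma_q+\gamma_t)}\right].
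\end{equation}
For $c_q=0.51$ and $c_t=-0.6$ this is $0.132/M_{KK}^2$. At $m_1=5$ TeV and $\sqrt s=450$ GeV, to leading order in $s$, we find $X\simeq0.0062$ and $v\simeq1$. Equation (\ref{vec}) then changes sign at $\tan\phi\simeq18$, close to the value 20 found numerically in Ref.~\cite{LLG}. That solution lies on the branch of Ref.~\cite{AP}, where the new left-handed amplitude exceeds twice the QCD amplitude and has the opposite sign.

This branch is not perturbative. The first axigluon has the profile $\chi_1=\sqrt{2L}\,\zeta J_1(j\zeta)/J_1(j)$, which increases with $\zeta$. Its top overlap therefore increases with $\gamma_t$. For the range $c_t\le-0.3$ considered in Ref.~\cite{LLG}, four terms of the alternating series for $J_1$ give the lower bound
\begin{equation}
(\chi_1)_t\ge\frac{j\sqrt{2L}}{2J_1(j)}\sum_{n=0}^3\frac{(-j^2/4)^n}{n!\,(n+1)!}\,\frac{0.8}{1.8+n}>0.627\sqrt{2L}.
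\end{equation}
We take $\alpha_s=0.075$ at the KK scale. The decay into the more strongly coupled top chirality alone gives the tree-level width
\begin{equation}
\frac{\Gamma}{m_1}\ge\frac{\alpha_s}{12}\,\kappa^2(\chi_1)_t^2\Big(1-\frac{m_t^2}{m_1^2}\Big)\sqrt{1-\frac{4m_t^2}{m_1^2}}>0.18\,\kappa^2
\label{width}
\end{equation}
for $m_1\ge4.5$ TeV. For $\tan\phi\ge20$ or $\tan\phi\le1/20$ this means $\Gamma>70\,m_1$. One cannot cure this by taking $g^D\sim1$ and $g^S\ll1$, because the five-dimensional QCD coupling $g^S\sin\phi$ never exceeds $g^S$.

Conversely, suppose only that $\Gamma\le m_1$, so that $\kappa^2<5.6$. For $M_{KK}\ge1.9$ TeV, every Tevatron energy has $x<1.05$ and hence $\Delta<0.35$. Then $\kappa^2\Delta<2$, and Result 2(b) gives $N\le0$. Thus no choice of $c_{q_L},c_{q_R}\ge1/2$ and $c_{t_L},c_{t_R}\le-0.3$ gives a positive Born asymmetry in any invariant-mass bin. This covers the whole $5$--$6$ TeV window.

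We stress the limits of the analysis. It leaves out scalar and electroweak exchange and the mixing of quark zero modes with KK fermions. It also leaves out QCD loop corrections, which were found to be small in the minimal model \cite{BGHPW}. The extremal profiles need not give a realistic top mass, so a complete flavor model may lie well below the bounds. Finally, the sign is tied to the color assignment. Exchanging the groups of $t_L$ and $t_R$, as in Ref.~\cite{FSW}, sends $N\to-N$ after relabeling the top profiles. Result 2 then guarantees a non-negative asymmetry.

\section{SUMMARY}

We have bounded the Born-level top quark asymmetry generated by the full gluon and axigluon towers of the warped $SU(3)_D\times SU(3)_S$ model, for any warp factor. For UV-localized light quarks, the maximum (\ref{R1}) and the sign thresholds (\ref{R2a}) and (\ref{R2b}) are sharp and depend only on KK masses. For arbitrary profiles and flavor mixing, the sharp dimension-six bound is Eq.~(\ref{R3}). In the RS metric with $M_{KK}=2.4$ TeV and $1/9<\tan\phi<9$, UV-localized light quarks with flavor-diagonal couplings allow a positive shift of at most $0.64\%$ of the QCD $q\bar q$ rate below 700 GeV. The region $\tan\phi\ge20$ lies outside perturbation theory, and the perturbative part of the same model cannot raise the Born asymmetry at the Tevatron.

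\begin{thebibliography}{99}
\bibitem{Tev} T.~Aaltonen {\it et al.} [CDF and D0 Collaborations], Phys.\ Rev.\ Lett.\ {\bf 120}, 042001 (2018) [arXiv:1709.04894].
\bibitem{CFM} M.~Czakon, P.~Fiedler and A.~Mitov, Phys.\ Rev.\ Lett.\ {\bf 115}, 052001 (2015) [arXiv:1411.3007].
\bibitem{AKR} O.~Antu\~nano, J.~H.~K\"uhn and G.~Rodrigo, Phys.\ Rev.\ D {\bf 77}, 014003 (2008) [arXiv:0709.1652].
\bibitem{FSW} P.~H.~Frampton, J.~Shu and K.~Wang, Phys.\ Lett.\ B {\bf 683}, 294 (2010) [arXiv:0911.2955].
\bibitem{CSY} R.~S.~Chivukula, E.~H.~Simmons and C.-P.~Yuan, arXiv:1007.0260.
\bibitem{DDGP} L.~Da Rold, C.~Delaunay, C.~Grojean and G.~Perez, arXiv:1208.1499.
\bibitem{HW} U.~Haisch and S.~Westhoff, arXiv:1106.0529.
\bibitem{AP} J.~A.~Aguilar-Saavedra and M.~P\'erez-Victoria, arXiv:1103.2765.
\bibitem{RS} L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ {\bf 83}, 3370 (1999) [hep-ph/9905221].
\bibitem{DMRS} A.~Djouadi, G.~Moreau, F.~Richard and R.~K.~Singh, Phys.\ Rev.\ D {\bf 82}, 071702 (2010) [arXiv:0906.0604].
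\bibitem{BGHPW} M.~Bauer, F.~Goertz, U.~Haisch, T.~Pfoh and S.~Westhoff, arXiv:1008.0742.
\bibitem{BMN} M.~Bauer, R.~Malm and M.~Neubert, Phys.\ Rev.\ Lett.\ {\bf 108}, 081603 (2012) [arXiv:1110.0471].
\bibitem{LLG} C.~Li, C.-D.~L\"u and X.-D.~Gao, arXiv:1303.5646.
\bibitem{Thesis} M.~Bauer, {\it On the Flavor Problem in Strongly Coupled Theories}, Ph.D.\ thesis, University of Mainz (2012).
\bibitem{BPR} R.~Barbieri, A.~Pomarol and R.~Rattazzi, Phys.\ Lett.\ B {\bf 591}, 141 (2004) [hep-ph/0310285].
\bibitem{KK} I.~S.~Kac and M.~G.~Krein, Amer.\ Math.\ Soc.\ Transl.\ (2) {\bf 103}, 19 (1974).
\bibitem{Cao} Q.-H.~Cao, D.~McKeen, J.~L.~Rosner, G.~Shaughnessy and C.~E.~M.~Wagner, Phys.\ Rev.\ D {\bf 81}, 114004 (2010) [arXiv:1003.3461].
\bibitem{Roothaan} C.~C.~J.~Roothaan, Rev.\ Mod.\ Phys.\ {\bf 23}, 69 (1951).
\end{thebibliography}
\end{document}
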